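\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\p{{\bf p}}
\def\n{{\bf n}}
\def\cG{{\cal G}}
\def\cL{{\cal L}}

\begin{document}
\title{Exact Inhomogeneous and Anisotropic Solutions of Semiclassical Gravity in the Radiation Dominated Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semiclassical account of cosmic structure needs a quantum state that is inhomogeneous, anisotropic and Hadamard, and whose renormalized stress tensor sources the spacetime on which the state is defined. We construct such states in $3+1$ dimensions, with exact backreaction and no symmetry assumption, on any finite interval of the radiation era at sufficiently sub-Planckian curvature. For a free scalar field that is not conformally invariant, there is an open set of metrics near the radiation dominated universe in which \emph{every} metric solves the semiclassical Einstein equation for some quasi-free Hadamard state. For the conformally invariant field, a metric near that universe is a solution if and only if it obeys the trace anomaly equation. In particular, any sufficiently weak realization of the Harrison-Zel'dovich spectrum on finitely many modes is sourced by a Hadamard state.
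\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The microwave background shows that the early universe was almost, but not exactly, homogeneous and isotropic. Its small irregularities later grew into galaxies, and inflationary theory traces them to a quantum field \cite{wein}. Perez, Sahlmann and Sudarsky stressed that a symmetric quantum state does not by itself describe an asymmetric universe \cite{PSS}. The point is sharpest in semiclassical gravity, where a classical metric obeys
\be\label{see}
G_{ab}[g]=8\pi G_N\langle T_{ab}\rangle_\omega .
\ee
Any irregularity of the left hand side must then be present in the state $\omega$.

Modak \cite{modak} posed the problem of building an inhomogeneous and anisotropic state after inflation that meets all the requirements of \eqref{see}. He also asked whether such a state can reproduce the Harrison-Zel'dovich spectrum. His candidate is the $T$-vacuum of the radiation era. Its Hadamard property was established in $1+1$ dimensions \cite{Tvac} and its particle content was studied in $3+1$ dimensions \cite{AMS}. Renormalization and backreaction in $3+1$ dimensions were left open.

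Inhomogeneous Hadamard states on a fixed spacetime are easy to find, since coherent states are examples. The difficulty is backreaction, because $\langle T_{ab}\rangle$ depends nonlocally on the metric and contains its higher derivatives. We avoid evolving this system. Instead we \emph{prescribe the metric and solve for the state}, and we prove that this can be done for an open set of metrics.

The plan is as follows. Section \ref{sec2} fixes the background and recalls the spectrum to be reproduced. Section \ref{sec3} lists the requirements on the state, and section \ref{sec4} describes how far earlier work meets them. Section \ref{sec5} states and proves the main result, Theorem \ref{main}. Section \ref{sec6} applies it to density perturbations.

\section{The radiation era and its power spectrum}\label{sec2}

We use signature $(-+++)$ and write $\bar g=-d\eta^2+d\x^2$. Fix $\eta_1\in(0,1)$ and set
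\be
M=[\eta_1,1]\times\mathbb R^3,\qquad g_{\rm rad}=\eta^2\bar g .
\ee
The unit of length is the Hubble radius $H_*^{-1}$ at $\eta=1$. Every finite interval of the spatially flat radiation era can be written this way. Quantum corrections are measured by
\be
\kappa=G_N\hbar H_*^2 .
\ee
We write $\|\cdot\|_k$ for the supremum of all coordinate derivatives of order at most $k$. A field belongs to $C_b^\infty$ if all these norms are finite.

The regular scalar perturbations of a radiation fluid have the metric \cite{wein}
\be\label{newt}
a^2\left[-(1+2\Phi)d\eta^2+(1-2\Phi)d\x^2\right],
\ee
with $a=\eta$ and $\Phi''+4\Phi'/\eta-\frac13\Delta\Phi=0$. Take a finite set of nonzero wave vectors, symmetric under ${\bf k}\to-{\bf k}$, and put
\be\label{phi}
\Phi=\alpha\sum_{\bf k}\frac{z_{\bf k}}{|{\bf k}|^{3/2}}\,
{\cal T}\!\left(\frac{|{\bf k}|\eta}{\sqrt3}\right)e^{i{\bf k}\cdot\x},
\qquad {\cal T}(y)=\frac{3(\sin y-y\cos y)}{y^3},
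\ee
where $z_{-\bf k}=\bar z_{\bf k}$. The comoving density contrast has Fourier coefficients $-\frac23|{\bf k}|^2\eta^2\Phi_{\bf k}$. If the $z_{\bf k}$ are drawn with unit variance, its power outside the horizon is proportional to $|{\bf k}|$. This is the Harrison-Zel'dovich spectrum. A single universe corresponds to one fixed choice of the $z_{\bf k}$, and that choice is what the state must source.

\section{The semiclassical description and its requirements}\label{sec3}

The only matter is a real scalar field obeying
\be
P\phi=(\Box-V)\phi=0,\qquad V=m^2+\xi R .
\ee
We call the field \emph{conformal} if $m=0$ and $\xi=1/6$. A quasi-free state is fixed by its two-point function $\Lambda$, which must meet three requirements.
\begin{itemize}
\item \underline{Requirement 1}: $\Lambda$ solves the field equation in each argument, has the canonical commutator as its antisymmetric part, and is positive.
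\item \underline{Requirement 2}: $\Lambda$ is Hadamard. Point splitting then gives a smooth conserved $\langle T_{ab}\rangle$ in accordance with Wald's axioms \cite{wald}. The finite renormalization constants are arbitrary but fixed.
\item \underline{Requirement 3}: equation \eqref{see} holds at every point.
\end{itemize}

A smooth function $W(x,y)$ annihilated by $P$ in both arguments will be called a \emph{bisolution}. Square brackets denote the limit $y\to x$, and primed derivatives act on $y$. Define
\be\label{T}
T_{ab}[W]=[\nabla_{(a}\nabla'_{b)}W]-\tfrac12g_{ab}\big([\nabla^c\nabla'_cW]+m^2[W]\big)
+\xi\,(G_{ab}+g_{ab}\Box-\nabla_a\nabla_b)[W].
\ee
This tensor is conserved and depends only on the symmetric part of $W$. It is traceless for the conformal field.

We write $W\ge0$ if $W(f,f)\ge0$ for every real test function $f$. Adding a real symmetric bisolution $W\geq0$ to $\Lambda$ preserves Requirements 1 and 2, and it adds $T_{ab}[W]$ to $\langle T_{ab}\rangle$ \cite{wald}.

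For the conformal field the trace of $\langle T_{ab}\rangle$ does not depend on the state \cite{anomaly}. The trace of \eqref{see} is then a condition on the metric alone,
\be\label{trace}
R+\frac{\kappa}{360\pi}\left(R_{abcd}R^{abcd}-R_{ab}R^{ab}+\gamma\,\Box R\right)=0,
\ee
where $\gamma$ is a renormalization constant.

\section{Earlier approaches and what they leave open}\label{sec4}

\begin{itemize}
\item \underline{Symmetric solutions}: existence theorems are known for homogeneous isotropic cosmologies \cite{DFP,cosmo}, and static spacetimes have been treated in \cite{static}. The general initial value problem is the subject of conjectures \cite{JKMS}.

\item \underline{Conformally static solutions}: the closest exact result is that of Ju\'arez-Aubry and Modak \cite{JAM}. For the conformal field they treat local evolution with an inhomogeneous conformal factor. The metric is conformally static, and the existence of suitably constrained initial data is a hypothesis.

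\item \underline{Perturbative solutions}: inhomogeneous self-consistent cosmologies have been built to first and second order in the perturbation \cite{SSC}. Perturbations of flat space were studied in \cite{FW}, and the linearized system about the Minkowski vacuum was recently analysed rigorously in \cite{GMMPS}.

\item \underline{Prescribed coincidence limits}: the stress tensor depends on two coincidence limits of the regular part of $\Lambda$, and these obey known differential constraints \cite{constraints}. Del R\'io and Mara\~n\'on-Gonz\'alez \cite{dRM} take solutions of the constraints as free data and obtain evaporating black holes to first order in $\hbar$. They do not construct a two-point function with those limits, so Requirement 1 remains to be checked.
\end{itemize}

We know of no earlier result that meets all three requirements on a generic metric, or on a generic conformal class, near a cosmological background. Two new steps make this possible. Proposition \ref{linear} shows that, in our geometries, every conserved tensor is $T[W]$ for some bisolution, with tracelessness as the only extra condition in the conformal case. Section \ref{proofmain} then restores positivity without changing the stress tensor.

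Several tools are borrowed. These are the deformation to a flat past \cite{FNW}, progressing waves and their use for characteristic data \cite{Fried}, and the description of radiation by high frequency waves \cite{Burnett}. Families of delayed plane waves are used in inverse problems \cite{KRS}. Trading products of first derivatives for second derivatives is an idea of Nash \cite{Nash}.

\section{Building a quantum state for a prescribed geometry}\label{sec5}

\begin{theorem}\label{main}
Fix $\eta_1$, $m\ge0$, $\xi\in\mathbb R$ and the renormalization constants. There are an integer $N$, constants $c,\epsilon_0>0$ and a smooth function $b(\eta)$ with the following property. Put $g_\epsilon=(\eta+\epsilon b)^2\bar g$. Suppose that $g\in C_b^\infty(M)$ and
\be\label{hyp}
0<\epsilon\le\epsilon_0,\qquad 0<\kappa\le c\epsilon,\qquad \|g-g_\epsilon\|_N\le c\epsilon .
\ee
\begin{enumerate}
\item[(i)] If the field is not conformal, there is a quasi-free Hadamard state on $(M,g)$ for which \eqref{see} holds exactly on all of $M$.
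\item[(ii)] If the field is conformal, then $b=0$, and such a state exists if and only if $g$ satisfies \eqref{trace}.
\end{enumerate}
\end{theorem}

Part (i) includes the massless minimally coupled field and imposes no differential equation on $g$. The proof has a geometric part, which concerns null foliations, and a field theoretic part, which builds the two-point function.

\subsection{Geometric part: null foliations and progressing waves}

We first attach a flat past to $M$. Let $X=(-\infty,1]\times\mathbb R^3$. Choose smooth functions $\Omega(\eta)>0$ and $\chi(\eta)$ with $(\Omega,\chi)=(1,0)$ for $\eta\le0$ and $(\Omega,\chi)=(\eta,1)$ for $\eta\ge\eta_1$. Seeley's operator extends smooth functions across a boundary, linearly and boundedly in every $C^k$ \cite{Seeley}. Apply it in the variable $\eta$ to $g-g_{\rm rad}$, multiply by $\chi$, and add $\Omega^2\bar g$. This extends $g$ to $X$ in the form
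\be
g=\Omega^2(\bar g+h),\qquad h=0\ \text{ for }\eta\le0 .
\ee
We extend the potential as $V=\chi m^2+\xi R$, so that $P$ is the flat wave operator for $\eta\le0$. The added region is auxiliary, and \eqref{see} is not imposed there.

We assume throughout that $\|h\|_3$ is small, and we use the following conventions.
\begin{itemize}
\item Norms on $X$ are taken over $-1\le\eta\le1$, and norms of stress tensors over $M$. For functions of two points we also restrict to $|\x-\y|\le10$.
\item The symbol $k'$ denotes an integer that depends only on $k$.
\item A constant $C_k$ depends only on $k$, the fixed data, and an upper bound for $\|h\|_{k'}$.
\end{itemize}
Both $k'$ and $C_k$ may change from line to line. Every $C_k$ is finite. Any finite list of them is uniform over $\|h\|_N\le1$ once $N$ is large enough.

Let $|f|_k(\eta)$ be the supremum, over unit balls at time $\eta$, of the $L^2$ norms of all spacetime derivatives of $f$ of order at most $k$. Let $\cG$ be the retarded Green operator of $P$. If $f$ vanishes for $\eta\le0$, the usual energy estimate in light cones gives
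\be\label{energy}
|\cG f|_k(\eta)\le C_k\int_0^\eta|f|_{k-1}(\eta')\,d\eta',\qquad k\ge1 .
\ee
We also use the corresponding estimates for Cauchy problems, and the Sobolev inequality $\|f\|_k\le C\sup_\eta|f|_{k+2}$.

For a unit vector $\n$, let $\tau=\tau_\n$ solve $\nabla^a\tau\nabla_a\tau=0$ with $\tau=\eta-\n\cdot\x$ for $\eta\le0$. This equation does not involve $\Omega$. The null geodesic flow of $\bar g+h$ is $C^1$ close to the flat flow, so there are no caustics in $X$ and
\be
\|\tau-(\eta-\n\cdot\x)\|_k\le C_k\|h\|_{k'} .
\ee
The function $\tau$ does not decrease along future directed causal curves. On the part of the causal past of $x$ with $\eta\ge0$, it exceeds $\tau(x)-3$.

Put $\cL=2\nabla^a\tau\nabla_a+\Box\tau$. For a function $f$ and a distribution $U$ of one variable,
\be\label{prog}
P\big(f\,U(\tau)\big)=U(\tau)\,Pf+U'(\tau)\,\cL f .
\ee
The operator $\cL$ is an ordinary differential operator along the rays. It therefore has an inverse, bounded in every $C^k$, on functions that vanish for $\eta\le0$. Let $A=A_\n>0$ solve $\cL A=0$ with $A=1$ for $\eta\le0$.

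\begin{lemma}\label{wave}
Let $f\in C_b^\infty$ vanish for $\eta\le0$, and let $\theta$ be the step function. Then
\be
\cG\big(\delta(\tau-s)f\big)(x)=\theta(\tau(x)-s)\,\Psi_f(s,x),
\ee
where $\Psi_f$ is smooth up to the boundary of $\{s\le\tau(x)\}$. It vanishes if $\eta\le0$ or $\tau-s\ge3$. Moreover $\Psi_f(\tau(x),x)=\cL^{-1}f(x)$ and $\|\Psi_f\|_k\le C_k\|f\|_{k'}$, including derivatives in $s$.
\end{lemma}

\begin{proof}
Set $f_0=\cL^{-1}f$ and $f_{j+1}=-\cL^{-1}Pf_j$. By \eqref{prog}, for every $L$,
\be
\cG\big(\delta(\tau-s)f\big)=\sum_{j=0}^Lf_j\frac{(\tau-s)_+^j}{j!}
-\cG\Big(\frac{(\tau-s)_+^L}{L!}Pf_L\Big).
\ee
By causality the left side vanishes for $\tau-s\ge3$, and the last term vanishes for $\tau\le s$. The source in the last term is $C^{L-1}$ in $(s,x)$. By \eqref{energy} and the Sobolev inequality, that term is $C^{L-4}$, with a bound of the stated form on $\tau-s\le3$. Since $L$ is arbitrary, the claims follow.
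\end{proof}

\subsection{Field theoretic part: prescribing the stress tensor}

A superscript $\circ$ denotes the traceless part of a symmetric tensor. We first show that $[\nabla\nabla W]^\circ$ can be prescribed freely.

\begin{lemma}\label{jets}
Let $Y_{ab}\in C_b^\infty$ be real, symmetric and traceless, and let it vanish for $\eta\le0$. There is a real bisolution $W$ on $X\times X$, not necessarily symmetric, such that
\be
[\nabla_a\nabla_bW]^\circ=Y_{ab}\ \text{ on }X,\qquad [W]=[\nabla_aW]=0\ \text{ for }\eta\le0,
\ee
and $\|W\|_k\le C_k\|Y\|_{k'}$.
\end{lemma}

\begin{proof}
Fix a direction $\n$ and a real function $F\in C_b^\infty$ that vanishes for $\eta\le0$. We define two families of solutions labelled by $s\in\mathbb R$.

\underline{The first family}. Let
\be
\varphi_s=A(\tau-s)_+-\cG\big((\tau-s)_+PA\big).
\ee
By \eqref{prog}, $P\varphi_s=0$. By Lemma \ref{wave}, $\varphi_s=\theta(\tau-s)\,\Xi(s,x)$ with the smooth function
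\be
\Xi=A(\tau-s)-\int_s^\tau(s'-s)\Psi_{PA}(s',x)\,ds' .
\ee
At $s=\tau(x)$ we have $\Xi=0$ and $\nabla\Xi=A\nabla\tau$.

\underline{The second family}. The function $\Psi_{\cL F}(s,\cdot)$ solves the field equation in $\tau>s$ and equals $F$ on $\tau=s$. Its Cauchy data at $\eta=1$ are smooth functions of $\x$ and of $\tau-s\ge0$. Extend them in the variable $\tau-s$ by Seeley's operator, and cut them off so that they vanish for $\tau-s\le-1$. Let $\psi_s$ be the solution of $P\psi_s=0$ with these data.

This solution is smooth in $(s,y)$, with norms at most $C_k\|F\|_{k'}$. On each finite time interval it is supported where $|\tau(y)-s|$ is bounded. The causal future of a point with $\tau>s$ stays in $\tau>s$, so backward uniqueness gives
\be\label{agree}
\psi_s=\Psi_{\cL F}(s,\cdot)\quad\text{on }\{\tau\ge s\}.
\ee

\underline{The bisolution}. Define
\be
W_F(x,y)=\int\varphi_s(x)\psi_s(y)\,ds=\int_{-\infty}^{\tau(x)}\Xi(s,x)\psi_s(y)\,ds .
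\ee
The first expression shows that $P$ annihilates $W_F$ in both arguments. The second shows that $W_F$ is smooth, with $\|W_F\|_k\le C_k\|F\|_{k'}$. By \eqref{agree}, $[W_F]$ and $[\nabla W_F]$ vanish for $\eta\le0$. Differentiating twice in $x$ gives
\be\label{volt}
[\nabla_a\nabla_bW_F]^\circ=A\,\nabla_a\tau\nabla_b\tau\,F+({\cal K}F)_{ab},\qquad
{\cal K}F=\int_{\tau-3}^{\tau}(\nabla\nabla\Xi)^\circ\,\Psi_{\cL F}\,ds .
\ee

\underline{The operator ${\cal K}$ loses no derivatives}. Extend $(\nabla\nabla\Xi)^\circ$ from $0\le\tau-s\le3$ to a traceless tensor $B(s,x)$ with bounded derivatives, supported in $-1\le\tau-s\le4$. Write $B=\int\hat B(\nu,x)e^{i\nu s}d\nu$. Every $x$ derivative of $\hat B$ decays faster than any power of $\nu$, uniformly in $x$. By Lemma \ref{wave},
\be
{\cal K}F=\int B(s,\cdot)\,\cG\big(\delta(\tau-s)\cL F\big)ds
=\int\hat B(\nu,\cdot)\,\cG\big(e^{i\nu\tau}\cL F\big)d\nu .
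\ee
We have $|e^{i\nu\tau}\cL F|_{k-1}\le C_k(1+|\nu|)^{k-1}|F|_k$. Hence \eqref{energy} yields
\be\label{Kest}
|{\cal K}F|_k(\eta)\le C_k\int_0^\eta|F|_k(\eta')\,d\eta' .
\ee

\underline{Nine directions}. The squares of null covectors span the nine-dimensional space of traceless symmetric tensors, because a quadratic form that vanishes on the light cone is a multiple of the metric. Choose $\n_1,\dots,\n_9$ so that the squares of $d\eta-\n_I\cdot d\x$ form a basis for $\bar g$. For small $h$, the pointwise map
\be
{\cal A}:\ (F_I)\mapsto\sum_{I=1}^9A_I\,F_I\,d\tau_I\otimes d\tau_I
\ee
is then an isomorphism onto the $g$-traceless tensors, with inverse in $C_b^\infty$.

Take $W=\sum_IW_{F_I}$, where the $I$th term uses the direction $\n_I$. By \eqref{volt} we must solve $({\cal A}+{\cal K})F=Y$, with ${\cal K}$ now summed over $I$. The solution is
\be
F=\sum_{j\ge0}(-{\cal A}^{-1}{\cal K})^j{\cal A}^{-1}Y .
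\ee
By \eqref{Kest}, the $j$th term has norm $|\cdot|_k$ at most $C_k^{j+1}\|Y\|_k/j!$. The series therefore converges for every $k$, and the stated bound follows.
\end{proof}

\begin{proposition}\label{linear}
Let $S_{ab}\in C_b^\infty(M)$ be real, symmetric and conserved. If the field is conformal, assume also that $S$ is traceless. Then there is a real symmetric bisolution $Z$ with
\be
T_{ab}[Z]=S_{ab}\ \text{ on }M,\qquad \|Z\|_k\le C_k\|S\|_{k'},
\ee
whose Cauchy data at $\eta=0$ vanish for $|\x-\y|\ge6$.
\end{proposition}

\begin{proof}
\underline{Step 1: identities for a bisolution}. For any bisolution $W$ put $w=[W]$, $v_a=[\nabla_aW]$ and $Y_{ab}=[\nabla_a\nabla_bW]^\circ$. The trace of $[\nabla\nabla W]$ is $Vw$. Synge's rule $\nabla[\,\cdot\,]=[\nabla\,\cdot\,]+[\nabla'\,\cdot\,]$ gives
\begin{align*}
\Box w&=2Vw+2[\nabla^a\nabla'_aW],\\
\nabla^av_a&=Vw+[\nabla^a\nabla'_aW],\\
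\Box v_b&=[\Box\nabla_bW]+2[\nabla'^a\nabla_a\nabla_bW]+Vv_b,\\
\nabla^a[\nabla_a\nabla_bW]&=[\Box\nabla_bW]+[\nabla'^a\nabla_a\nabla_bW].
\end{align*}
Also $[\Box\nabla_bW]=w\nabla_bV+Vv_b+R_b{}^cv_c$. Eliminating the mixed derivatives, we obtain
\be\label{sys}
\Box w=2\nabla^av_a,\qquad
\Box v_b+R_b{}^cv_c+w\nabla_bV=2\nabla^a\big(Y_{ab}+\tfrac14g_{ab}Vw\big).
\ee
For given $Y$ this is a linear system of wave equations for $(w,v)$.

If in addition $v=\frac12\nabla w$ on $M$, then Synge's rule turns \eqref{T} into
\be\label{TD}
T_{ab}[W]={\cal D}_{ab}w-[\nabla_a\nabla_bW],\qquad
{\cal D}_{ab}=(\tfrac12-\xi)\nabla_a\nabla_b+(\xi-\tfrac14)g_{ab}\Box+\xi R_{ab}.
\ee

\underline{Step 2: the target values}. Choose a function $w$ on $M$ with
\be\label{weq}
(3\xi-\tfrac12)\Box w-m^2w=S^a{}_a .
\ee
For $\xi\ne1/6$ this is a wave equation, which we solve with zero Cauchy data. For $\xi=1/6$ and $m>0$ it is algebraic. For the conformal field we take $w=0$.

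Set $v=\frac12\nabla w$ and $Y=({\cal D}w-S)^\circ$. By \eqref{weq} the trace of ${\cal D}w-S$ is $Vw$. Since $S$ is conserved, the Bianchi identity gives
\be
2\nabla^a({\cal D}_{ab}w-S_{ab})=\tfrac12\nabla_b\Box w+R_b{}^c\nabla_cw+w\nabla_bV .
\ee
The right side equals $\Box v_b+R_b{}^cv_c+w\nabla_bV$. Thus $(w,v,Y)$ satisfies \eqref{sys} on $M$.

Extend $Y$ to $X$ by Seeley's operator, take the traceless part, and multiply by $\chi$. Extend $(w,v)$ by solving \eqref{sys} toward the past. For $\eta\le0$ we then have $\Box v_b=0$ and $\Box w=2\partial^av_a$.

\underline{Step 3: realizing them}. For $x$ and $y$ in the flat region define
\be
W_0(x,y)=w(y)+(x-y)^bv_b(y).
\ee
This is linear in $x$, and $\Box_yW_0=\Box w-2\partial^bv_b=0$. It is therefore a bisolution, and we extend it to $X\times X$ by its Cauchy data. For $\eta\le0$ it has $[W_0]=w$, $[\nabla W_0]=v$ and $[\nabla\nabla W_0]=0$. Finite propagation speed and the energy estimates give $\|W_0\|_k\le C_k\|S\|_{k'}$.

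The tensor $Y-[\nabla\nabla W_0]^\circ$ vanishes for $\eta\le0$. Let $W_1$ be the bisolution that Lemma \ref{jets} assigns to it, and put $W=W_0+W_1$. Then $[\nabla\nabla W]^\circ=Y$. The pairs $([W],[\nabla W])$ and $(w,v)$ both solve \eqref{sys} with this $Y$, and they agree for $\eta\le0$. Hence they agree on $X$. On $M$ we get $[\nabla\nabla W]={\cal D}w-S$, and \eqref{TD} gives $T[W]=S$.

Finally, symmetrize $W$. Multiply its Cauchy data at $\eta=0$ by an even cutoff in $\x-\y$ that equals one for $|\x-\y|\le5$ and zero for $|\x-\y|\ge6$. Let $Z$ be the bisolution with these data. The causal past of a point of $M$ meets $\eta=0$ in a set of diameter less than $5$, so the stress tensor on $M$ is unchanged.
\end{proof}

\subsection{A reference vacuum and positive bisolutions}

Let $\Lambda_0$ be the two-point function on $X$ that equals the massless Minkowski vacuum for $\eta<0$. It is Hadamard everywhere \cite{FSW}. We need a bound on its stress tensor, which comes from tracking constants in the argument of \cite{FSW}.

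\begin{lemma}\label{vac}
$\|8\pi G_N\langle T\rangle_0\|_k\le C_k\kappa$.
\end{lemma}

\begin{proof}
The rescaled field $\Omega\phi$ obeys a wave equation $\hat P(\Omega\phi)=0$ for the metric $\bar g+h$, with a potential that vanishes for $\eta\le0$. Extend the coefficients slightly beyond $\eta=1$. Since $h$ is small, points with $|\x-\y|\le10$ and times in $[-1,1]$ are joined by a unique nearly straight geodesic.

The Hadamard parametrix ${\cal H}_L$, truncated at order $L$, is therefore defined for all such pairs. Its coefficients solve transport equations along these geodesics and are symmetric \cite{Moretti}. Given $k$, for large $L$ both $\hat P_x{\cal H}_L$ and $\hat P_y{\cal H}_L$ are $C^k$, with norms at most $C_k$.

The difference $D=\hbar^{-1}\Omega(x)\Omega(y)\Lambda_0-{\cal H}_L$ vanishes when both points have $\eta<0$. Integrate $\hat P_xD=-\hat P_x{\cal H}_L$ with $y$ in that region, and then integrate $\hat P_yD=-\hat P_y{\cal H}_L$. Each step loses a fixed number of derivatives by the energy and Sobolev estimates. Increasing $L$, we bound $k+2$ derivatives of $D$ near the diagonal by $C_k$.

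The parametrix of $g$ and ${\cal H}_L/(\Omega(x)\Omega(y))$ have the same singular part, up to the order of truncation. The coincidence limits of their difference are local expressions in finitely many derivatives of $g$, $\Omega$ and $V$ (compare \cite{anomaly,Pin}). Thus $\hbar^{-1}\langle T\rangle_0$ consists of coincidence limits of at most two derivatives of $D$, together with local terms.
\end{proof}

For $\p=\nu\n$ with $\nu=|\p|$, let $u_\p$ be the solution that equals $e^{i(\p\cdot\x-\nu\eta)}$ for $\eta\le0$. By \eqref{prog} and Lemma \ref{wave},
\be\label{modes}
u_\p=Ae^{-i\nu\tau}-\cG(e^{-i\nu\tau}PA)=e^{-i\nu\tau}a_\p,\qquad
a_\p=A-\int_0^3e^{i\nu t}\,\Psi_{PA}(\tau-t,x)\,dt .
\ee
One integration by parts in $t$ gives $\|a_\p-A\|_k\le C_k/(1+\nu)$.

For a radial weight $\mu\ge0$ with all moments finite, define
\be
K_\mu(x,y)=\int{\rm Re}\big(u_\p(x)\overline{u_\p(y)}\big)\,\mu(\p)\,d^3p,\qquad
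\int|\p|^2\mu\,d^3p=1 .
\ee
This is a real symmetric bisolution, and $K_\mu\ge0$. The phase in \eqref{modes} cancels in \eqref{T}. What remains is a polynomial in $\nu$ with leading term $\nu^2|a_\p|^2d\tau\otimes d\tau$, whose other coefficients are bounded in every $C^k$. Therefore
\be\label{TK}
\big\|T[K_\mu]-\Theta[g]\big\|_k\le C_k\int(1+|\p|)\,\mu\,d^3p,\qquad
\Theta[g]=\int_{S^2}A_\n^2\,d\tau_\n\otimes d\tau_\n\,\frac{d\n}{4\pi}.
\ee
It is essential that the power of $|\p|$ here does not grow with $k$.

If $g=a(\eta)^2\bar g$ on $X$, then $\tau_\n=\eta-\n\cdot\x$ and $A_\n=1/a$. In that case
\be\label{Theta}
\Theta=a^{-2}\,{\rm diag}(1,\tfrac13,\tfrac13,\tfrac13),
\ee
which is the stress tensor of a radiation fluid.

Divide momentum space into the shells $\Sigma_0=\{|\p|<1\}$ and $\Sigma_i=\{2^{i-1}\le|\p|<2^i\}$ for $i\ge1$. Let $K_i$ be $K_\mu$ for the weight
\be
\mu_i=e_i^{-1}(1+|\p|^{-2})\,1_{\Sigma_i},\qquad e_i=\int_{\Sigma_i}(1+|\p|^2)\,d^3p\le C\,2^{5i}.
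\ee
The integrals $\int(1+|\p|)\mu_i\,d^3p$ are bounded independently of $i$. So \eqref{TK} gives
\be\label{unif}
\sup_i\|T[K_i]\|_k\le C_k\quad\text{for every }k .
\ee

\begin{lemma}\label{dom}
Let $Z$ be a real symmetric bisolution whose Cauchy data at $\eta=0$ lie in $C_b^\infty$ and vanish for $|\x-\y|\ge6$. There are numbers $d_i(Z)\ge0$ such that
\be
Z+\sum_id_i(Z)K_i\ge0,\qquad d_i(Z)\le C_q\,2^{(5-2q)i}\,\|Z\|_{4q+2}\quad\text{for all integers }q\ge1 .
\ee
\end{lemma}

\begin{proof}
A real test function $f$ determines a real pair ${\bf f}=(f_0,f_1)$ in $C_c^\infty(\mathbb R^3)$ such that
\be
\int f\phi\;d{\rm vol}=\int_{\eta=0}(f_0\phi+f_1\partial_\eta\phi)\,d^3x
\ee
for all solutions $\phi$. Let $\Pi_i$ be the Fourier projection onto $\Sigma_i$. The cross term between $f_0$ and $f_1$ in $K_i(f,f)$ is odd in $\p$, so
\be\label{Klow}
K_i(f,f)=\int\big(|\hat f_0|^2+|\p|^2|\hat f_1|^2\big)\mu_i\,d^3p\ \ge\ e_i^{-1}\|\Pi_i{\bf f}\|_{L^2}^2 .
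\ee

Likewise $Z(f,f)=\langle{\bf f},{\bf Z}{\bf f}\rangle$, where ${\bf Z}$ is the symmetric operator whose kernel is the matrix of Cauchy data of $Z$. The kernel of $(1-\Delta)^q{\bf Z}(1-\Delta)^q$ is bounded by $C_q\|Z\|_{4q+2}$ and is supported in $|\x-\y|\le6$. Schur's test gives
\be
\|\Pi_i{\bf Z}\Pi_j\|\le C_q\,4^{-q(i+j)}\|Z\|_{4q+2}.
\ee
Put $d_i(Z)=e_i\sum_j\|\Pi_i{\bf Z}\Pi_j\|$, which obeys the stated bound. The inequality $2st\le s^2+t^2$ gives
\be
|Z(f,f)|\le\sum_id_i(Z)\,e_i^{-1}\|\Pi_i{\bf f}\|_{L^2}^2 ,
\ee
and \eqref{Klow} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

The necessity of \eqref{trace} in part (ii) was noted in section \ref{sec3}. We now construct the state. We take $N$ large enough for the finitely many uniform estimates used below. We take $\epsilon_0$ small enough that \eqref{hyp} makes $\|h\|_3$ small and $\|h\|_N\le1$.

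\underline{Step 1: bisolutions with zero stress tensor}. Proposition \ref{linear} provides $Z_j$ with
\be\label{zero}
T[K_j+Z_j]=0\quad\text{on }M .
\ee
By \eqref{unif}, $\sup_j\|Z_j\|_k\le C_k$ for every $k$. By Lemma \ref{dom}, the numbers
\be
\beta_i=\sup_jd_i(Z_j)
\ee
decay faster than any power of $2^{-i}$. The case $q=3$ gives $\beta_i\le C_*2^{-i}$, with $C_*$ uniform over $\|h\|_N\le1$. Fix $J$ with $C_*2^{-J}\le\frac12$, so that
\be\label{half}
\sum_{i>J}\beta_i\le\tfrac12 .
\ee
This $J$ does not depend on $g$, $\epsilon$ or $\kappa$. Put $K_{\rm low}=\sum_{i\le J}K_i$.

\underline{Step 2: the background}. For the metric $g_{\rm rad}$ the tensor $T[K_{\rm low}]$ is homogeneous and isotropic. Write its $\eta\eta$ component as $r(\eta)/\eta^2$, and define
\be
b(\eta)=\frac16\int_1^\eta\big(r(\eta')-r(1)\big)d\eta',\qquad \rho=3-\epsilon\,r(1).
\ee
For small $\epsilon_0$ we have $\rho>0$. For the conformal field, conservation and tracelessness make $r$ constant, so $b=0$.

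The functions $\tau_\n$, $A_\n$, and $u_\p$ with $|\p|\le2^J$, are Lipschitz functions of the metric from $C^{k'}$ to $C^k$. For the first two this follows from the ordinary differential equations along rays. For $u_\p$ it follows from \eqref{energy} applied to the difference of two modes. Hence $\Theta$ and $T[K_{\rm low}]$ are Lipschitz in the same sense. The constants may depend on $J$, but $k'$ does not.

Evaluate
\be
E_\epsilon=G-\rho\,\Theta-\epsilon\,T[K_{\rm low}]
\ee
on the metric $g_\epsilon$, whose scale factor is $a=\eta+\epsilon b$. Using $G_{\eta\eta}=3a'^2/a^2$ and \eqref{Theta}, we find in every $C^k$ that
\be
a^2(E_\epsilon)_{\eta\eta}=\epsilon\big(6b'+r(1)-r\big)+O(\epsilon^2)=O(\epsilon^2).
\ee
The tensor $E_\epsilon$ is homogeneous, isotropic and conserved. Since $a'$ is close to one, the continuity equation determines its pressure from its density. Thus $\|E_\epsilon\|_k=O(\epsilon^2)$.

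\underline{Step 3: the remaining error}. Return to the metric $g$. Let $K_{\rm hot}$ be $K_\mu$ for a weight of Planck shape,
\be
\mu\propto\frac1{|\p|\,(e^{|\p|/\lambda}-1)},\qquad \lambda\ge\frac1{c\epsilon}.
\ee
By \eqref{TK}, $\|T[K_{\rm hot}]-\Theta[g]\|_k\le C_k/\lambda$. Define
\be\label{E}
E=G[g]-8\pi G_N\langle T\rangle_0-T[\rho K_{\rm hot}+\epsilon K_{\rm low}] .
\ee
This tensor is conserved and lies in $C_b^\infty(M)$. For the conformal field it is traceless, by \eqref{trace}. Proposition \ref{linear} therefore gives $Z_E$ with $T[Z_E]=E$.

Put $d_i=d_i(Z_E)$ and $d=\sum_id_i$. Lemma \ref{dom} with $q=3$ and Proposition \ref{linear} bound $d$ by one fixed $C^k$ norm of $E$. Comparing $E$ with $E_\epsilon$ and using Lemma \ref{vac}, we get
\be
d\le C\big(\|g-g_\epsilon\|_N+\kappa+\lambda^{-1}+\epsilon^2\big)\le C(3c+\epsilon_0)\,\epsilon .
\ee
Here $C$ is independent of $g$, $\epsilon$, $\kappa$ and $c\le1$. Choose $c$ and $\epsilon_0$ so small that
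\be\label{small}
(1+2C_*)\,d\le\epsilon .
\ee

\underline{Step 4: positivity}. For $i>J$ set $t_i=d_i+2d\beta_i$. By \eqref{half}, $\sum_{i>J}t_i\le2d$. Define
\be\label{W}
W=\rho K_{\rm hot}+\epsilon K_{\rm low}+Z_E+\sum_{i>J}t_i\,(K_i+Z_i).
\ee
The $t_i$ decay faster than any power of $2^{-i}$. The $Z_i$ are bounded in every $C^k$, and $\|K_i\|_k\le C_k2^{ki}$ by \eqref{modes}. The series thus converges with all derivatives, and $W$ is a real symmetric bisolution.

Apply Lemma \ref{dom} to $Z_E$ and to each $Z_j$. This gives
\be
Z_E+\sum_{j>J}t_jZ_j\ \ge\ -\sum_{i\ge0}(d_i+2d\beta_i)K_i .
\ee
The terms with $i>J$ are cancelled exactly by $\sum_{i>J}t_iK_i$ in \eqref{W}. By \eqref{small}, what is left satisfies
\be
W\ \ge\ \rho K_{\rm hot}+\sum_{i\le J}(\epsilon-d_i-2d\beta_i)K_i\ \ge\ 0 .
\ee

\underline{Step 5: the state}. The two-point function
\be
\Lambda=\Lambda_0+\frac{W}{8\pi G_N}
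\ee
meets Requirements 1 and 2, because $W$ is smooth, real, symmetric and positive. By \eqref{zero} and \eqref{E},
\be
8\pi G_N\langle T\rangle_\omega=8\pi G_N\langle T\rangle_0+T[\rho K_{\rm hot}+\epsilon K_{\rm low}]+E=G[g]
\ee
on $M$. This is Requirement 3. \qed

\section{Consequences for the density perturbations}\label{sec6}

\subsection{Solutions for the conformal field}

Part (ii) of the theorem leaves one scalar equation. We solve it for $\gamma=0$, the choice that removes higher derivatives from the trace and that was used in \cite{DFP}.

\begin{proposition}\label{conf}
Let the field be conformal and let $\gamma=0$. There is an integer $N_1$ with the following property. If $g_1\in C_b^\infty(M)$, and $\|g_1-g_{\rm rad}\|_{N_1+2}$ and $\kappa$ are small enough, then there is $\sigma\in C_b^\infty(M)$ with
\be
\|\sigma\|_N\le C\big(\|R[g_1]\|_{N_1}+\kappa\big)
\ee
such that $e^{2\sigma}g_1$ solves \eqref{see} with a quasi-free Hadamard state.
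\end{proposition}

\begin{proof}
Write $Q=R_{abcd}R^{abcd}-R_{ab}R^{ab}$. With derivatives taken in the metric $g_1$, equation \eqref{trace} reads
\be
6\Box\sigma+6\nabla^a\sigma\nabla_a\sigma=R[g_1]+\frac{\kappa}{360\pi}\,e^{2\sigma}Q[e^{2\sigma}g_1].
\ee
The last term contains at most two derivatives of $\sigma$. For small $\kappa$ and bounded $\|\sigma\|_2$, the equation can be solved for $\partial_\eta^2\sigma$ and is strictly hyperbolic. We impose zero Cauchy data at $\eta_1$.

A strictly hyperbolic nonlinear equation of second order has a unique local smooth solution. The solution continues, with all derivatives bounded, as long as a fixed high Sobolev norm stays bounded and hyperbolicity stays uniform \cite{Taylor}. Finite propagation speed allows the norms $|\cdot|_k$ to be used here.

Fix a large $k\ge N+2$. While $|\sigma|_k\le1$, the energy estimate gives, for a suitable $N_1\ge N$,
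\be
|\sigma|_k(\eta)\le C\big(\|R[g_1]\|_{N_1}+\kappa\big)+C\int_{\eta_1}^\eta|\sigma|_k\,d\eta' .
\ee
The first term is small because $R[g_{\rm rad}]=0$. By Gronwall's inequality the solution reaches $\eta=1$ with the stated bound. Theorem \ref{main}(ii), with $\epsilon=\epsilon_0$, now supplies the state.
\end{proof}

So every conformal class close enough to the flat one contains an exact solution. Generic metrics have no local conformal Killing vectors \cite{BCS}. Both Theorem \ref{main}(i) and Proposition \ref{conf} therefore give solutions that have no continuous symmetry and are not conformally static.

\subsection{The Harrison-Zel'dovich spectrum}

Fix the wave vectors and the numbers $z_{\bf k}$ in \eqref{phi}, and let $\alpha>0$ and $\kappa$ be small.

For a field that is not conformal, take the metric \eqref{newt} with $a=\eta+\epsilon b$ and $\epsilon=C(\alpha+\kappa)$. For a large enough constant $C$ it satisfies \eqref{hyp}. This explicit metric is then an exact solution of \eqref{see}. Expanding its Einstein tensor gives
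\be
8\pi G_N\langle T_{ab}\rangle_\omega=G_{ab}[g_\epsilon]+\delta G_{ab}[\Phi]+O\big(\alpha(\alpha+\kappa)\big),
\ee
where $\delta G$ is the linearization about $g_{\rm rad}$. The first term is homogeneous. The second is the perturbation of the radiation fluid described in section \ref{sec2}.

For the conformal field with $\gamma=0$, let $g_1$ be \eqref{newt} with $a=\eta$. The equation for $\Phi$ says that the linearized scalar curvature vanishes, so $R[g_1]=O(\alpha^2)$. Proposition \ref{conf} gives an exact solution within $O(\alpha^2+\kappa)$ of $g_1$.

In both cases the state sources the chosen realization of the Harrison-Zel'dovich spectrum, including its phases, up to the displayed higher order terms.

\subsection{What consistency does not determine}

For a field that is not conformal, the argument used only the smallness of $\Phi$. It applies equally to tilted spectra, to non-Gaussian patterns, and to vector and tensor perturbations. The three requirements of section \ref{sec3} therefore allow the observed spectrum but cannot select it. A prediction needs a further principle that fixes the state, such as inflationary initial conditions or a collapse dynamics.

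One may also choose $g$ in Theorem \ref{main}(i) to equal $g_\epsilon$ up to some time and to be inhomogeneous afterwards. The metric and $\langle T_{ab}\rangle$ are then exactly homogeneous and isotropic for a finite period, and they lose this symmetry with no collapse. This does not contradict \cite{PSS}, because the state itself is not claimed to be symmetric. It shows that the past history of the metric and the stress tensor does not determine their future.

\section{Summary and Conclusion}

We have constructed inhomogeneous and anisotropic Hadamard states in $3+1$ dimensions that solve the full semiclassical Einstein equation over a finite interval of the radiation era. For a field that is not conformal, the solutions fill an open set of metrics. For the conformal field, the trace equation is the only obstruction near the radiation dominated universe. This answers the existence question of \cite{modak} and shows that the Harrison-Zel'dovich spectrum is compatible with exact backreaction.

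The result has the following limits.
\begin{itemize}
\item The constants depend on the time interval and on the field parameters, and we have not evaluated them. We therefore do not claim that the amplitude $10^{-5}$ is covered over the whole observed range of scales.
\item The states are Gaussian mixtures of coherent excitations of the reference vacuum. We have not constructed pure states, and we have not estimated the fluctuations of the stress tensor.
\item The state is found from the metric. The theorem does not establish well-posedness or stability of the initial value problem.
\item We do not decide whether the $T$-vacuum itself is Hadamard in $3+1$ dimensions.
\end{itemize}
The main physical question that remains is which of these states, if any, is produced by inflation and reheating.

\begin{thebibliography}{99}

\bibitem{wein} S. Weinberg, \emph{Cosmology}, Oxford University Press (2008).

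\bibitem{PSS} A. Perez, H. Sahlmann and D. Sudarsky, Class. Quantum Grav. \textbf{23}, 2317 (2006).

\bibitem{modak} S. K. Modak, ``Recent Efforts Towards Understanding the Early Universe from a Fundamental Quantum Perspective,'' arXiv preprint (March 2024).

\bibitem{Tvac} S. K. Modak, JHEP \textbf{12}, 031 (2020).

\bibitem{AMS} D. S. Astilla, S. K. Modak and E. Salazar, ``Anisotropic particle creation from $T$-vacuum in the radiation dominated universe,'' arXiv:2312.17129.

\bibitem{wald} R. M. Wald, \emph{Quantum Field Theory in Curved Spacetime and Black Hole Thermodynamics}, University of Chicago Press (1994).

\bibitem{anomaly} R. M. Wald, Phys. Rev. D \textbf{17}, 1477 (1978).

\bibitem{DFP} C. Dappiaggi, K. Fredenhagen and N. Pinamonti, Phys. Rev. D \textbf{77}, 104015 (2008).

\bibitem{cosmo} N. Pinamonti, arXiv:1001.0864; P. Meda, N. Pinamonti and D. Siemssen, arXiv:2007.14665; H. Gottschalk and D. Siemssen, Ann. Henri Poincar\'e \textbf{22}, 3915 (2021).

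\bibitem{static} K. Sanders, Ann. Henri Poincar\'e \textbf{23}, 1321 (2022); B. A. Ju\'arez-Aubry, arXiv:2011.05947.

\bibitem{JKMS} B. A. Ju\'arez-Aubry, B. S. Kay, T. Miramontes and D. Sudarsky, ``On the initial value problem for semiclassical gravity without and with quantum state collapses,'' arXiv:2205.11671.

\bibitem{JAM} B. A. Ju\'arez-Aubry and S. K. Modak, ``Semiclassical gravity with a conformally covariant field in globally hyperbolic spacetimes,'' arXiv:2110.01719.

\bibitem{SSC} A. Diez-Tejedor and D. Sudarsky, JCAP \textbf{07}, 045 (2012); P. Ca\~nate, E. Ramirez and D. Sudarsky, arXiv:1802.02238.

\bibitem{FW} \'E. \'E. Flanagan and R. M. Wald, arXiv:gr-qc/9602052.

\bibitem{GMMPS} S. Galanda, P. Meda, S. Murro, N. Pinamonti and G. Schmid, ``The Semiclassical Einstein-Klein-Gordon System: Asymptotic Analysis of Minkowski Spacetime,'' arXiv:2604.01047.

\bibitem{constraints} M. R. Brown and A. C. Ottewill, Phys. Rev. D \textbf{34}, 1776 (1986); Y. D\'ecanini and A. Folacci, Phys. Rev. D \textbf{78}, 044025 (2008).

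\bibitem{dRM} A. del R\'io and F. J. Mara\~n\'on-Gonz\'alez, ``Black-hole evaporation from the semiclassical Einstein equations in 3+1 dimensions,'' arXiv:2607.11737.

\bibitem{FNW} S. A. Fulling, F. J. Narcowich and R. M. Wald, Ann. Phys. \textbf{136}, 243 (1981).

\bibitem{Fried} F. G. Friedlander, \emph{The Wave Equation on a Curved Space-Time}, Cambridge University Press (1975); A. D. Rendall, Proc. R. Soc. Lond. A \textbf{427}, 221 (1990).

\bibitem{Burnett} G. A. Burnett, J. Math. Phys. \textbf{30}, 90 (1989).

\bibitem{KRS} V. P. Krishnan, Rakesh and S. Senapati, ``Stability for a formally determined inverse problem for a hyperbolic PDE with space and time dependent coefficients,'' arXiv:2010.11726.

\bibitem{Nash} J. Nash, Ann. Math. \textbf{63}, 20 (1956).

\bibitem{Seeley} R. T. Seeley, Proc. Amer. Math. Soc. \textbf{15}, 625 (1964).

\bibitem{FSW} S. A. Fulling, M. Sweeny and R. M. Wald, Commun. Math. Phys. \textbf{63}, 257 (1978).

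\bibitem{Moretti} V. Moretti, Commun. Math. Phys. \textbf{212}, 165 (2000).

\bibitem{Pin} N. Pinamonti, Commun. Math. Phys. \textbf{288}, 1117 (2009).

\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer (2011), Chapter 16.

\bibitem{BCS} R. Beig, P. T. Chru\'sciel and R. Schoen, ``KIDs are non-generic,'' Ann. Henri Poincar\'e \textbf{6}, 155 (2005).

\end{thebibliography}
\end{document}
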